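\documentclass[10pt,reqno,oneside]{amsproc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Remark}[Theorem]{Remark}
\def\TT{{\mathbb T}}
\def\RR{{\mathbb R}}
\def\EE{{\mathbb E}}
\def\PP{{\mathbb P}}
\def\LL{{\mathbb L}}
\def\cf{{\mathcal F}}
\def\cp{{\mathcal P}}
\def\one{{\mathbf 1}}
\def\Ld{L^3_{\rm df}}
\def\div{\mathop{\rm div}\nolimits}

\begin{document}

\title[The stochastic Navier-Stokes equations in $L^3$]{The stochastic Navier-Stokes equations in $L^3$: unconditional uniqueness and blow-up of the critical norm}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the stochastic Navier-Stokes equations on $\TT^3$ with a multiplicative noise that is Lipschitz on bounded subsets of $L^3$. For every $L^3$ initial datum, we prove that the maximal solution is pathwise unique in a class containing all solutions bounded in $L^3$. Until it leaves any given ball of $L^3$, the solution is a Lipschitz function of the datum in all moments. If the noise grows at most quadratically, the $L^3$ norm tends to infinity at a finite maximal time. The same assertion with no growth restriction is shown to be equivalent to global regularity for the unforced deterministic equations in $L^3(\RR^3)$.
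\end{abstract}

\maketitle

\section{Introduction}\label{sec1}

This paper concerns the stochastic Navier-Stokes equations (SNSE)
\begin{equation}\label{SNSE}
 \partial_t u-\Delta u+\cp\div(u\otimes u)=\sigma(t,u)\dot W(t),
 \qquad \nabla\cdot u=0,\qquad u(0)=u_0
\end{equation}
on $\TT^3=(\RR/2\pi\mathbb Z)^3$, where $\cp$ is the Leray projector and $W$ is a cylindrical Wiener process. Let $\Ld$ and $\LL^3_{\rm df}$ consist of the divergence-free, average-free elements of $L^3$ and of $\LL^3=L^3(\TT^3;l^2)$. Our standing assumption is that $\sigma\colon[0,\infty)\times\Ld\to\LL^3_{\rm df}$ is Borel and that for every $R>0$ there is $K_R$ with
\begin{equation}\label{Lip}
 \|\sigma(t,u_1)-\sigma(t,u_2)\|_{\LL^3}\le K_R\|u_1-u_2\|_{L^3},
 \qquad \|\sigma(t,u_1)\|_{\LL^3}\le K_R
\end{equation}
whenever $t\ge0$ and $\|u_1\|_{L^3},\|u_2\|_{L^3}\le R$. For one assertion we also need
\begin{equation}\label{growth}
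 \|\sigma(t,u)\|_{\LL^3}\le K(1+\|u\|_{L^3}^2).
\end{equation}
We show that the scale-invariant norm $\|u(t)\|_{L^3}$ alone governs uniqueness, stability, and blow-up for \eqref{SNSE}.

For the deterministic equations (NSE), local solutions with $L^3$ data go back to Kato~\cite{K}; see also~\cite{Gi}. Uniqueness in $C_tL^3_x$ was proved in~\cite{FLT}, with other proofs in \cite{M,LM}. Lions and Masmoudi~\cite{LM} also treated $L^\infty_tL^d_x$ in dimensions $d\geq4$. Escauriaza, Seregin, and \v Sver\'ak~\cite{ESS} proved that the $L^3$ norm is unbounded near a singular time; see \cite{GKP,T} for a different proof and for quantitative bounds. Seregin~\cite{S} showed that this norm in fact tends to infinity. Albritton and Barker~\cite{AB} extended his result to Besov spaces and to forces $\div F$ with $F\in L^\infty_tL^q_x$, $q>3$.

For the SNSE with multiplicative noise, local solutions were constructed for data in $H^1$ in~\cite{GZ}, in $L^p$ with $p>3$ in~\cite{KX1}, and for small data in $L^3$ in~\cite{KX2}. Agresti and Veraar~\cite{AV} obtained well-posedness in critical Besov spaces, also for transport noise, along with Serrin criteria that do not include the endpoint $L^\infty_tL^3_x$. Uniqueness results for solutions in the energy class can be found in \cite{A,CG}.

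Our starting point is the theorem of Ayd\i n, Kukavica, and Xu~\cite[Theorem~2.1]{AKX}. They take $u_0\in L^\infty(\Omega;L^3)$ and a coefficient $\sigma$ that is globally Lipschitz in both $L^3$ and $L^6$, with $\sigma(t,0)=0$. They construct a solution satisfying an $L^3$ energy inequality up to some positive stopping time. It is unique among solutions that split into a part that is small in $L^3$ and a part that is bounded in $L^6$, uniformly on $\Omega$. They record uniqueness in $L^\infty_tL^3_x$ as an open problem, even without noise. More recently, Podder and Kumar~\cite{PK} constructed on $\RR^3$ a maximal solution for every measurable $L^3$ datum and noise that is globally Lipschitz in $L^3$. Their solution is unique among mild solutions that also belong to $L^5_{t,x}$, and it continues as long as the $L^5_{t,x}$ norm is finite.

Local existence is thus known, and our construction follows the same lines as that of~\cite{PK}. Theorem~\ref{T1} adds three conclusions. First, uniqueness holds among all solutions with paths in $L^\infty_tL^3_x$, and in a larger class defined by two one-sided conditions at each time, neither of which can be omitted. Second, the energy inequality and Lipschitz dependence on the data hold up to the exit time from an arbitrary ball of $L^3$, with constants independent of the data. Third, under \eqref{growth}, Seregin's theorem holds for \eqref{SNSE}. We do not remove \eqref{growth}, but we prove in Theorem~\ref{T2} that it can be removed if and only if the unforced NSE on $\RR^3$ are globally regular for $L^3$ data.

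The proofs treat the stochastic convolution path by path. For a general solution, and at the maximal time, we only control this convolution in the critical space $C_tL^3_x\cap L^5_{t,x}$. The velocity need not be locally bounded, so singular points cannot be defined in the usual way. We therefore run Seregin's rescaling argument with concentration measured in $L^5$, and apply regularity theory only to the limit, in which the noise has disappeared. The outcome is Proposition~\ref{Pkey}. Combined with a count of dyadic scales, it gives the uniform estimates. Combined with the Baire category theorem on the set of singular times, it gives uniqueness.

Section~\ref{sec2} contains the main theorem and the linear theory. The pathwise analysis is in Section~\ref{sec3}, and the proof of Theorem~\ref{T1} is in Section~\ref{sec4}. Section~\ref{sec5} treats noise of arbitrary growth.

\section{Preliminaries and the main results}\label{sec2}

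Fix a stochastic basis $(\Omega,\cf,(\cf_t)_{t\ge0},\PP)$ satisfying the usual conditions, and write $W=\sum_kW_k\mathbf e_k$ with independent Brownian motions $W_k$. Velocity fields on a torus are always divergence-free and average-free. We set $\|\cdot\|_p=\|\cdot\|_{L^p_x}$, $(\div F)_j=\partial_mF_{mj}$, and $S(t)=e^{t\Delta}$. For a compact interval $I$, we abbreviate $L^p(I)=L^p(I\times\TT^3)$ and define
\[
 X(I)=C(I;\Ld)\cap L^5(I),\qquad \|u\|_{X(I)}=\sup_{t\in I}\|u(t)\|_3+\|u\|_{L^5(I)},
\]
as well as
\[
 \mathcal E_T(u)=\sup_{0\le t\le T}\|u(t)\|_3^3+\int_0^T\sum_{j=1}^3\int_{\TT^3}\bigl|\nabla(|u_j|^{3/2})\bigr|^2\,dx\,dt .
\]

A \emph{solution} of \eqref{SNSE} is a pair $(u,\tau)$, where $\tau$ is a stopping time and $u$ is a progressively measurable $H^{-3}$-valued process on $[0,\tau)$ with the following properties. Almost surely, $u(s)\in L^3$ for a.e.\ $s<\tau$, and for all $t<\tau$ we have $u\in L^2([0,t])$, $\sigma(\cdot,u)\in L^2(0,t;\LL^3)$, and
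\begin{equation}\label{weak}
 (u(t),\phi)=(u_0,\phi)+\int_0^t\bigl((u,\Delta\phi)+(u\otimes u,\nabla\cp\phi)\bigr)\,ds+\int_0^t(\sigma(s,u),\phi)\,dW
\end{equation}
for every smooth field $\phi$. These requirements serve only to give meaning to \eqref{weak}. No moments and no energy inequality are assumed.

\begin{Theorem}[The maximal solution with $L^3$ initial data]\label{T1}
Assume \eqref{Lip}, and let $u_0$ be an $\cf_0$-measurable $\Ld$-valued random variable. There is a solution $(u,\tau^*)$ of \eqref{SNSE} such that, almost surely, $\tau^*>0$, $u\in X([0,T])$ for all $T<\tau^*$, and the exit times
\[
 \tau_R=\inf\{t\in[0,\tau^*):\|u(t)\|_3\ge R\},\qquad\inf\emptyset=\infty,
\]
increase to $\tau^*$ as $R\to\infty$. It has the following properties.

{\rm(i) (Uniqueness)} Let $(\tilde u,\tilde\tau)$ be a solution with the same datum such that, almost surely,
\begin{align}
 \liminf_{s\uparrow t}\|\tilde u(s)\|_3&<\infty &&\text{for all }t\in(0,\tilde\tau),\label{U1}\\
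 \liminf_{s\downarrow t}\|\tilde u(s)\|_2&\le\|\tilde u(t)\|_2 &&\text{for all }t\in[0,\tilde\tau).\label{U2}
\end{align}
Then $\tilde\tau\le\tau^*$ and $\tilde u=u$ on $[0,\tilde\tau)$ almost surely. Both conditions hold for every solution with paths in $L^\infty_{\rm loc}([0,\tilde\tau);L^3)$.

{\rm(ii) (Estimates up to the exit times)} Let $R,T,\lambda>0$ and $p\geq3$. Let $u'$ be the maximal solution with another datum $u_0'$, and let $\tau_R'$ be its exit time. Then
\begin{align}
 \EE\Bigl[\exp\Bigl(\lambda\int_0^{\tau_R\wedge T}\|u\|_5^5\,dt\Bigr)\Bigm|\cf_0\Bigr]&\le C,\label{expm}\\
 \EE\bigl[\|u-u'\|^p_{X([0,\tau_R\wedge\tau_R'\wedge T])}\bigm|\cf_0\bigr]&\le C\|u_0-u_0'\|_3^p.\label{stab}
\end{align}
If $\sigma(t,0)=0$ for all $t$, then also
\begin{equation}\label{energy}
 \EE\bigl[\mathcal E_{\tau_R\wedge T}(u)\bigm|\cf_0\bigr]\le C\|u_0\|_3^3 .
\end{equation}
The constant $C$ depends only on $R$, $K_R$, $T$, $\lambda$, and $p$.

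{\rm(iii) (Blow-up of the critical norm)} If \eqref{growth} holds, then
\begin{equation}\label{limit}
 \lim_{t\uparrow\tau^*}\|u(t)\|_3=\infty\qquad\text{almost surely on }\{\tau^*<\infty\}.
\end{equation}
\end{Theorem}

Under the hypotheses of \cite{AKX}, the solutions constructed there are restrictions of $u$ by (i). By \eqref{energy}, their energy inequality holds up to $\tau_R\wedge T$ for all $R$ and $T$.

\begin{Remark}
Neither condition in (i) can be dropped, even if $\sigma=0$ and $u_0=0$. The nontrivial solutions in \cite[Theorem~1.1]{BCV} belong to $C_tL^2_x$ and are smooth at almost every time, so they satisfy \eqref{U2}. Those in \cite[Theorem~1.1]{CDP} belong to $L^2_{t,x}$ and are classical on $[0,T_*]$ and on $(T_*,T]$, so they satisfy \eqref{U1}.

Also, $\tau^*$ can be finite under \eqref{Lip}--\eqref{growth}. Let $\Pi$ be the orthogonal projection onto the span of $(0,\sin x_1,0)$ and $(0,\cos x_1,0)$, and take the noise $\|u\|_2\,\partial_1\Pi u\,\dot W_1$. For data in this span, $r=\|u\|_2^2$ solves $r'=r^2-2r$.
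\end{Remark}

We use the notation
\[
 B_a(u,v)(t)=-\int_a^tS(t-s)\cp\div(u\otimes v)\,ds,\qquad Z(g)(t)=\int_0^tS(t-s)g\,dW .
\]
The next lemma is the usual $L^3$ energy estimate; compare \cite{ESS,KX2,PK}.

\begin{Lemma}[The linear equation]\label{Llin}
Let $p\ge3$, let $f\in\Ld$ be $\cf_0$-measurable, and let $F$ and $g$ be progressively measurable, with $g$ taking values in $\LL^3_{\rm df}$. If the right side below is finite, then $y=S(\cdot)f+\int_0^\cdot S(\cdot-s)\cp\div F\,ds+Z(g)$ has paths in $X([0,T])$, and
\[
 \EE\bigl[\|y\|_{X([0,T])}^p+\mathcal E_T(y)^{p/3}\bigr]\le C_p\,\EE\bigl[\|f\|_3^p+\|F\|_{L^{5/2}([0,T])}^p+\|g\|_{L^2(0,T;\LL^3)}^p\bigr].
\]
\end{Lemma}

\begin{proof}
By linearity, density, and lower semicontinuity, we may assume that the data are bounded and have finitely many Fourier modes. Average-free functions satisfy the Poincar\'e-type inequality $\|y_j\|_9^3\le C\|\nabla(|y_j|^{3/2})\|_2^2$ (see \cite[Section~3]{AKX}). Since $\|y\|_5^5\le\|y\|_3^2\|y\|_9^3$, it gives $\|y\|_X^3\le C\mathcal E_T(y)$. Write $\cp\div F=\div G$ with $\|G\|_{5/2}\le C\|F\|_{5/2}$. It\^o's formula for $\sum_j\int|y_j|^3$ and the inequality $2|y_j||\nabla y_j||G|\le|y_j||\nabla y_j|^2+|y_j||G|^2$ yield
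\[
 \mathcal E_T(y)\le C\Bigl(\|f\|_3^3+\|y\|_X\bigl(\|F\|_{L^{5/2}}^2+\|g\|_{L^2_t\LL^3}^2\bigr)+\sup_{t\le T}|M_t|\Bigr),
\]
where $M$ is a martingale with $\langle M\rangle_T^{1/2}\le C\|y\|_X^2\|g\|_{L^2_t\LL^3}$. Raise this to the power $p/3$ and apply the Burkholder-Davis-Gundy and Young inequalities.
\end{proof}

By shifting the basis and inserting indicator functions, we may use the lemma between two stopping times and conditionally on the past. By localization, $Z(g)\in X([0,T])$ almost surely on the event where $g\in L^2(0,T;\LL^3)$. The deterministic case reads
\begin{equation}\label{bil}
 \|S(\cdot-a)f\|_{X([a,b])}\le C\|f\|_3,\qquad
 \|B_a(u,v)\|_{X([a,b])}\le C\|u\|_{L^5([a,b])}\|v\|_{L^5([a,b])}.
\end{equation}

We also need some facts about the unforced NSE on $\RR^3$. A divergence-free $f\in L^3(\RR^3)$ generates the \emph{Kato solution} $V$ on a maximal interval $[0,T_f)$; see \cite{K,Gi,ESS}. It belongs to $C_tL^3_x\cap L^5_{t,x}$ on compact subintervals of $[0,T_f)$, and it is smooth with bounded derivatives on compact subintervals of $(0,T_f)$. If $T_f<\infty$, then $V\notin L^5((0,T_f)\times\RR^3)$.

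A distributional solution $(v,q)$ of the NSE is \emph{suitable} in $Q_r(t,x)=(t-r^2,t)\times B_r(x)$ if, in this cylinder, $v\in L^\infty_tL^2_x\cap L^2_tH^1_x$, $q\in L^{3/2}$, and
\begin{equation}\label{lei}
 \partial_t|v|^2+2|\nabla v|^2\le\Delta|v|^2-\div\bigl((|v|^2+2q)v\bigr)
\end{equation}
in distributions. The following statements are contained in \cite[Lemma~2.2, Theorems~4.1 and~5.1]{ESS}. The first originates in \cite{CKN}.

\begin{Lemma}\label{LESS}
{\rm(a)} There is $\epsilon_*>0$ such that, if $(v,q)$ is suitable in $Q_r$ and $r^{-2}\int_{Q_r}(|v|^3+|q|^{3/2})<\epsilon_*$, then each $\nabla^kv$, $k\geq0$, is continuous on $\overline{Q_{r/2}}$ and bounded there by $C_kr^{-k-1}$.

{\rm(b)} Let $\xi,\nabla\xi,\nabla^2\xi,\partial_t\xi$ be bounded and continuous on $[t_1,t_2]\times D$, with $|\partial_t\xi-\Delta\xi|\le C(|\xi|+|\nabla\xi|)$. If $D$ is a half-space and $\xi(t_2)=0$, then $\xi\equiv0$. If $D=\RR^3$ and $\xi$ vanishes on the product of $[t_1,t_2]$ and a ball, then $\xi(t_2)=0$.
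\end{Lemma}

\section{Pathwise estimates in $L^3$}\label{sec3}

This section is deterministic. Given $z\in X([a,b])$, set $z_c(t)=z(t)-S(t-c)z(c)$ for $a\le c\le t\le b$. By \eqref{bil} and the compactness of $z([a,b])$ in $L^3$,
\begin{equation}\label{zsmall}
 \|z_c\|_{X([c,d])}\le C\|z_a\|_{X([a,b])},\qquad \lim_{h\to0}\ \sup_{0\le d-c\le h}\|z_c\|_{X([c,d])}=0 .
\end{equation}
We call $u\in L^2([a,b])$ a \emph{$z$-solution} on $[a,b]$ if $u(t)$ is a distribution for every $t\in[a,b]$ and
\begin{equation}\label{mild}
 u(t)=S(t-a)u(a)+z_a(t)+B_a(u,u)(t).
\end{equation}
The same identity then holds from any later initial time. The Fourier coefficients of $u$ are continuous in $t$, so $t\mapsto\|u(t)-f\|_3$ is lower semicontinuous for each $f\in L^3$. By \eqref{bil}, a $z$-solution with $u(c)\in L^3$ and $u\in L^5([c,d])$ belongs to $X([c,d])$. We say that $u$ is \emph{regular on $[a,b)$} if it is a $z$-solution in $X([a,d])$ for every $d<b$. Here $z$ is still required to lie in $X([a,b])$.

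\begin{Lemma}[Perturbation]\label{Lpert}
For every $A\ge0$ there is $C_A$ with the following property. Let $v\in X([a,b])$ be a $0$-solution with $\|v\|_{L^5([a,b])}\le A$, let $f\in\Ld$, and set $y=S(\cdot-a)(f-v(a))+z_a$. If $\|y\|_{L^5([a,b])}\le1/C_A$, then there is a $z$-solution $u\in X([a,b])$ with $u(a)=f$ and
\[
 \|u-v-y\|_{X([a,b])}\le C_A\|y\|_{L^5([a,b])}.
\]
\end{Lemma}

\begin{proof}
Divide $[a,b]$ into at most $1+CA^5$ intervals $I_k=[t_k,t_{k+1}]$ on which the $L^5$ norm of $v$ is below a small absolute constant. On $I_k$, the function $w=u-v-y$ has to solve
\[
 w=S(\cdot-t_k)w(t_k)+B_{t_k}(v,y+w)+B_{t_k}(y+w,v)+B_{t_k}(y+w,y+w).
\]
By \eqref{bil}, the contraction principle gives a solution with $\|w\|_{X(I_k)}\le C(\|w(t_k)\|_3+\|y\|_{L^5})$ as long as the right side is small. Iterate, starting from $w(a)=0$.
\end{proof}

Until Section~\ref{sec5}, we use this lemma only with $v=0$. The splitting in part (a) below is that of Seregin and \v Sver\'ak~\cite{SS}.

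\begin{Lemma}[$L^2$ energy estimates]\label{Len}
{\rm(a)} Let $u$ be regular on $[a,b)$, and set $y=S(\cdot-a)u(a)+z_a$ and $w=u-y$. If $\|y\|_{X([a,b])}\le M$, then for $t<b$
\begin{equation}\label{L2}
 \|w(t)\|_2^2+\int_a^t\|\nabla w\|_2^2\,ds\le C_M(t-a)^{1/2},\qquad \int_a^t\|u\|_3^4\,ds\le C_M(t-a).
\end{equation}
In particular, \eqref{mild} defines $u(b)$, and $u$ is a $z$-solution on $[a,b]$.

{\rm(b)} Let $u$ and $v$ be $z$-solutions on $[a,b]$ with $u(a)=v(a)$. Suppose that $v\in X([a,b])$, that $u\in X([c,b])$ for all $c\in(a,b)$, and that $\liminf_{t\downarrow a}\|u(t)\|_2\le\|u(a)\|_2$. Then $u=v$. In particular, $z$-solutions are unique in $X$.
\end{Lemma}

\begin{proof}
(a) On compact subintervals $u\otimes u\in L^2$, so $w\in C_tL^2_x\cap L^2_tH^1_x$ and the energy identity holds. Since $\int u_mw_j\partial_mw_j=0$,
\[
 \frac12\frac{d}{dt}\|w\|_2^2+\|\nabla w\|_2^2=\int(w_m+y_m)y_j\partial_mw_j
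 \le C\|y\|_5\|w\|_2^{2/5}\|\nabla w\|_2^{8/5}+\|y\|_4^2\|\nabla w\|_2 .
\]
Hence $\frac d{dt}\|w\|_2^2+\|\nabla w\|_2^2\le C\|y\|_5^5\|w\|_2^2+C\|y\|_4^4$. From $\|y\|_4^4\le\|y\|_3^{3/2}\|y\|_5^{5/2}$ we get $\int_a^t\|y\|_4^4\le M^4(t-a)^{1/2}$, and Gr\"onwall's lemma gives the first bound. The second follows from $\|w\|_3^4\le C\|w\|_2^2\|\nabla w\|_2^2$.

(b) For $w=u-v$, the same computation gives $\|w(t)\|_2^2\le\|w(c)\|_2^2\exp(C\|v\|_{L^5}^5)$ when $a<c<t$. The hypothesis and the continuity of the Fourier coefficients imply that $w(c)\to0$ in $L^2$ along a sequence $c\downarrow a$.
\end{proof}

We next examine solutions on short intervals. Suppose that $u^n$ is a regular $z^n$-solution on $[a_n,b_n)$ and that
\begin{equation}\label{seq}
 \lambda_n=(b_n-a_n)^{1/2}\to0,\qquad\|u^n(a_n)\|_3\le R,\qquad\|z^n_{a_n}\|_{X([a_n,b_n])}\to0 .
\end{equation}
For points $x_n\in\TT^3$ and $s\in[0,1]$, put
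\[
 u_n(s,x)=\lambda_nu^n(a_n+\lambda_n^2s,x_n+\lambda_nx).
\]
Let $Z_n$ be the same rescaling of $z^n_{a_n}$, and write
\[
 v_n=u_n-Z_n=S(\cdot)u_n(0)+w_n .
\]
These functions live on $\TT_n=\lambda_n^{-1}\TT^3$, and we also regard them as periodic functions on $\RR^3$. The $X$ norm and the Sobolev inequality for average-free functions are invariant under this scaling. By \eqref{L2},
\begin{equation}\label{wn}
 \|w_n(s)\|_{L^2(\TT_n)}^2+\int_0^s\|\nabla w_n\|_{L^2(\TT_n)}^2\le Cs^{1/2}.
\end{equation}
By interpolation, $u_n$ and $v_n$ are bounded in $L^3\cap L^{10/3}$ on $(0,1)\times\TT_n$. The pressures $q_n=(-\Delta)^{-1}\div\div(u_n\otimes u_n)$ are therefore bounded in $L^{5/3}$ on the same set.

\begin{Lemma}[The rescaled limit]\label{Llim}
Along a subsequence, $v_n\to v$ in $L^3_{\rm loc}((0,1]\times\RR^3)$, where $v$ is continuous from $[0,1]$ to the distributions and $f=v(0)\in L^3(\RR^3)$. Moreover,
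\begin{equation}\label{ptw}
 S(\theta)v_n(s_n)\to S(\theta)v(s)\quad\text{pointwise, whenever $\theta>0$ and $s_n\to s$ in $[0,1]$.}
\end{equation}
The limit agrees with the Kato solution with datum $f$ for $s<\min\{1,T_f\}$. If $S(1)v(0)=0$ or $S(1)v(1)=0$, then $v\equiv0$.
\end{Lemma}

\begin{proof}
\emph{Compactness.} We have $\partial_sv_n-\Delta v_n+\div(u_n\otimes u_n)+\nabla q_n=0$. Thus the $v_n$ are equicontinuous on $[0,1]$ with values in the distributions. They are also bounded in $L^2$ on unit balls, uniformly in time and in the center. The Arzel\`a-Ascoli theorem and the decay of the heat kernel give $v$ and \eqref{ptw}. By \eqref{wn}, $\nabla v_n$ is bounded in $L^2_{\rm loc}((0,1]\times\RR^3)$, so the Aubin-Lions lemma and the $L^{10/3}$ bound give the strong convergence. We may assume that $q_n\rightharpoonup q$ locally. By lower semicontinuity, on $(0,1)\times\RR^3$ we have
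\[
 v\in L^3\cap L^{10/3},\qquad q\in L^{5/3},\qquad\nabla(v-S(\cdot)f)\in L^2,\qquad\|v(s)-S(s)f\|_2^2\le Cs^{1/2}.
\]
Since $u_n\otimes u_n$ and $q_n$ are locally square integrable for $s<1$, we may multiply the equation by $v_n$ to get
\[
 \partial_s|v_n|^2+2|\nabla v_n|^2=\Delta|v_n|^2-\div(|v_n|^2u_n+2q_nv_n)-2v_n\cdot\div(u_n\otimes Z_n).
\]
Tested with $\varphi\in C_c^\infty((0,1)\times\RR^3)$, the last term is at most $C\|u_n\|_{L^{10/3}}\|Z_n\|_{L^5}\|\nabla(\varphi v_n)\|_{L^2}\to0$. Hence $(v,q)$ solves the unforced NSE and is suitable in every cylinder whose closure lies in $(0,1]\times\RR^3$.

\emph{Forward uniqueness} (cf.~\cite{SS}). Let $V$ be the Kato solution, with pressure $Q$, and let $T<\min\{1,T_f\}$. On $(0,T)\times\RR^3$ we have $Q\in L^{5/3}$ and $V\otimes V\in L^2$. Thus $w=v-V$ belongs to $L^\infty_tL^2_x\cap L^2_tH^1_x$, and $\|w(s)\|_2\to0$ as $s\to0$. As $V$ is smooth for $s>0$, \eqref{lei} gives
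\[
 \partial_s|w|^2+2|\nabla w|^2\le\Delta|w|^2-\div\bigl(|w|^2v+2(q-Q)w\bigr)-2w\cdot(w\cdot\nabla)V .
\]
The expression under the divergence is integrable. We integrate in $x$ using cutoffs and estimate the last term as in Lemma~\ref{Len}. This gives $\frac d{ds}\|w\|_2^2\le C\|V\|_5^5\|w\|_2^2$, so $w=0$. The operator $S(1)$ is injective on $L^2+L^3$. Hence $S(1)v(0)=0$ implies $f=0$, and then $v\equiv0$.

\emph{Backward uniqueness} (cf.~\cite{ESS,S}). Suppose that $S(1)v(1)=0$, so that $v(1)=0$, and fix $s_0\in(0,1)$. By the integrability of $v$ and $q$, Lemma~\ref{LESS}(a) applies in $Q_r(s,x)$ with $r^2=s_0/2$, for all $s\in[s_0,1]$ and $|x|\ge L$, if $L$ is large. The vorticity $\xi$ solves $\partial_s\xi-\Delta\xi=\xi\cdot\nabla v-v\cdot\nabla\xi$. By Lemma~\ref{LESS}(b), it vanishes on $[s_0,1]\times\{x_3>L\}$.

Now let $s\in(s_0,1)$ be a Lebesgue point of $G=\|v\|_{10/3}^{10/3}+\|q\|_{5/3}^{5/3}$. Uniformly in $x$,
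\[
 r^{-2}\int_{Q_r(s,x)}(|v|^3+|q|^{3/2})\le Cr^{-3/2}\Bigl(\int_{s-r^2}^sG\Bigr)^{9/10}=O(r^{3/10}).
\]
So for small $r$, the field $v$ and its spatial derivatives are bounded and continuous on $[s-r^2/4,s]\times\RR^3$. Lemma~\ref{LESS}(b) gives $\xi(s)=0$. Then $v(s)\in L^{10/3}$ is harmonic, and therefore zero. This holds for almost every $s\in(0,1)$, and by continuity for all $s$.
\end{proof}

The size of a field at the length scale $h^{1/2}$ is measured by
\[
 [f]_h=h^{1/2}\|S(h)f\|_\infty\le C\|f\|_3 .
\]
For $s\in(h/4,h/2)$ we have $[f]_h^5\le Ch\|S(s)f\|_5^5$. Averaging in $s$ and using \eqref{bil}, we find that $[f]_h\to0$ as $h\to0$ for $f\in\Ld$, and that
\begin{equation}\label{count}
 \sum_{j\ge0}[f]_{2^{-j}h}^5\le C\|f\|_3^5,\qquad h>0.
\end{equation}
The next proposition is a version, for critical perturbations $z$, of the regularity criteria in \cite{S,AB}.

\begin{Proposition}[Smallness at one scale]\label{Pkey}
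For all $R,\epsilon>0$ there is $\delta>0$ with the following property. If $u$ is regular on $[a,b)$, $h=b-a\le\delta$, and
\[
 \|u(a)\|_3\le R,\qquad\|z_a\|_{X([a,b])}\le\delta,\qquad\min\{[u(a)]_h,[u(b)]_h\}\le\delta,
\]
then $\|u\|_{L^5([a+h/2,b])}\le\epsilon$.
\end{Proposition}

\begin{proof}
Otherwise there are counterexamples $u^n$ with $\delta=1/n$. They satisfy \eqref{seq}, and we rescale them as above, with $x_n$ to be chosen. All norms below are taken on $\TT_n$ and do not depend on $x_n$. By \eqref{wn}, there is $s_n\in[1/4,1/2]$ with $\|\nabla w_n(s_n)\|_2\le C$. Set $\phi_n=v_n(s_n)$, so that $\|\phi_n\|_3\le C$.

The linear part of \eqref{mild} started at $s_n$ is $S(\cdot-s_n)\phi_n+Z_n$. Its $L^5$ norm over $(s_n,1)$ is at most $\|\phi_n\|_5+o(1)$. On the other hand, the $L^5$ norm of $u_n$ over $(1/2,1)$ exceeds $\epsilon$. By Lemma~\ref{Lpert} and uniqueness in $X$, it follows that $\liminf_n\|\phi_n\|_5>0$.

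Let $0<\theta<1$. The function $(1-S(\theta))w_n(s_n)$ is $O(\theta^{1/2})$ in $L^2$ and $O(1)$ in $L^6$. Also, $(1-S(\theta))S(s_n)u_n(0)$ is $O(\theta)$ in $L^5$. Thus $\|\phi_n-S(\theta)\phi_n\|_5\le C\theta^{1/20}$, and we may fix $\theta$ with $\liminf_n\|S(\theta)\phi_n\|_5>0$. Since
\[
 \|S(\theta)\phi_n\|_5^5\le\|S(\theta)\phi_n\|_\infty^2\|\phi_n\|_3^3,
\]
we can choose $x_n$ so that $\liminf_n|(S(\theta)\phi_n)(0)|>0$. By \eqref{ptw}, the limit $v$ is not identically zero.

However, along a subsequence $\|S(1)u_n(i)\|_\infty\to0$ for a fixed $i\in\{0,1\}$. Since $\|Z_n(i)\|_3\to0$, we get $S(1)v(i)=0$. This contradicts Lemma~\ref{Llim}.
\end{proof}

\begin{Proposition}[Continuation and a uniform bound]\label{Pbound}
{\rm(a)} If $u$ is regular on $[a,b)$ and $\liminf_{t\uparrow b}\|u(t)\|_3<\infty$, then $u\in X([a,b])$.

{\rm(b)} For each $R>0$ there are $\eta,A>0$ with the following property. Let $u\in X([a,b])$ be a $z$-solution with $\|u(a)\|_3\le R$, $b-a\le\eta$, and $\|z_a\|_{X([a,b])}\le\eta$. Set $h_j=2^{-j}(b-a)$, $I_j=[a+h_{j+1},a+h_j]$, and $\alpha_j=\|u\|_{L^5(I_j)}$. Then
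\begin{equation}\label{dyadic}
 \|u\|_{L^5([a,b])}\le C_R\bigl(1+\sup\nolimits_{j\geq0}\alpha_j^2\bigr).
\end{equation}
If in addition $\|u(t)\|_3\le R$ for all $t\in[a,b]$, then $\|u\|_{L^5([a,b])}\le A$.
\end{Proposition}

\begin{proof}
(a) Take $t_n\uparrow b$ with $\|u(t_n)\|_3\le R$. By lower semicontinuity $u(b)\in L^3$, so $[u(b)]_{b-t_n}\to0$. In view of \eqref{zsmall}, Proposition~\ref{Pkey} applies on $[t_n,b)$ for large $n$. Hence $u\in L^5([a,b])$.

(b) The heat kernel estimates give
\[
 \|B_a(u,u)(t)\|_5\le C\int_a^t(t-s)^{-4/5}\|u(s)\|_5^2\,ds .
\]
For $t\in I_j$, we use the Hardy-Littlewood-Sobolev inequality on $I_j\cup I_{j+1}$. On $I_k$ with $k\ge j+2$, we use $t-s\ge h_j/4$ and $\int_{I_k}\|u\|_5^2\le h_k^{3/5}\alpha_k^2$. This gives
\[
 \|B_a(u,u)\|_{L^5(I_j)}\le C\sum_{k\ge j}2^{-3(k-j)/5}\alpha_k^2 .
\]
For $\eta\le1$, Young's inequality yields
\begin{equation}\label{l5}
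 \|u\|_{L^5([a,b])}=\|(\alpha_j)\|_{l^5}\le C(R+1)+C_1\|(\alpha_j^2)\|_{l^5},
\end{equation}
where $C_1$ is an absolute constant. Set $\epsilon=1/(2C_1)$ and take $\delta$ from Proposition~\ref{Pkey}. By \eqref{zsmall}, we may choose $\eta\le\delta$ so that $\|z_c\|_{X([c,d])}\le\delta$ on all subintervals. By \eqref{count}, there is an integer $N=N(R)$ such that, if $\|f\|_3\le R$ and $h>0$, then $[f]_{2^{-j}h}>\delta$ for at most $N$ indices $j\ge0$.

First take $f=u(a)$ and $h=b-a$. Proposition~\ref{Pkey} on $[a,a+h_j)$ gives $\alpha_j\le\epsilon$ for all but $N$ indices. The last term in \eqref{l5} is then at most $\frac12\|(\alpha_j)\|_{l^5}+C_1N^{1/5}\sup_j\alpha_j^2$. This proves \eqref{dyadic}.

Now assume that $\|u(t)\|_3\le R$ throughout. For $t\in(a,b]$, take $f=u(t)$ and $h=t-a$. There is $j\le N$ with $[u(t)]_{2^{-j}h}\le\delta$. Proposition~\ref{Pkey} on $[t-2^{-j}h,t)$ gives
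\[
 \|u\|_{L^5([t-2^{-N-1}(t-a),t])}\le\epsilon .
\]
Each $I_k$ is covered by $2^{N+1}$ intervals of this form. Thus $\alpha_k^5\le2^{N+1}\epsilon^5$ for all $k$, and \eqref{dyadic} completes the proof.
\end{proof}

\begin{Proposition}[Regularity of weak solutions]\label{Preg}
Let $u$ be a $z$-solution on $[0,T]$ with $u(0)\in L^3$. If it satisfies the inequality in \eqref{U1} for $t\in(0,T]$ and the one in \eqref{U2} for $t\in[0,T)$, then $u\in X([0,T])$. Both inequalities hold if $u\in L^\infty(0,T;L^3)$.
\end{Proposition}

\begin{proof}
If $u\in L^\infty(0,T;L^3)$, then \eqref{U1} is clear. The bound $\|S(t)\cp\div F\|_2\le Ct^{-3/4}\|F\|_{3/2}$ gives $u\in C([0,T];L^2)$, and thus \eqref{U2}.

We turn to the first assertion. By lower semicontinuity, $u(t)\in L^3$ for every $t$. Let $\Sigma$ be the compact set of times that have no neighborhood in $[0,T]$ on which $u$ belongs to $L^5_{t,x}$. We assume that $\Sigma\neq\emptyset$ and derive a contradiction.

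Let $\epsilon$ be a small absolute constant. As $f$ ranges over a countable family of smooth fields that is dense in $\Ld$, the closed sets $\{t\in\Sigma:\|u(t)-f\|_3\le\epsilon\}$ cover $\Sigma$. By Baire's theorem, there are $t_0\in\Sigma$ and a smooth $f$ such that, for all small $h>0$,
\[
 \|u(c)-f\|_3\le\epsilon\quad\text{for all }c\in\Sigma\cap J,\qquad J=[t_0-h,t_0+h]\cap[0,T].
\]
Put $a=\min(\Sigma\cap J)$ and $d=\max J$. For $c\in\Sigma\cap J$, consider
\[
 y=S(\cdot-c)(u(c)-f)+S(\cdot-c)f+z_c .
\]
By \eqref{bil} and \eqref{zsmall}, for small $h$ we have $\|y\|_{L^5([c,d])}+\sup_{[c,d]}\|y-f\|_3\le C\epsilon$, uniformly in $c$. Lemma~\ref{Lpert} then provides $z$-solutions $v^c\in X([c,d])$ with $v^c(c)=u(c)$ and $\sup_{[c,d]}\|v^c-f\|_3\le C\epsilon$.

Let $t\in[a,d]\setminus\Sigma$ and $c=\max(\Sigma\cap[a,t])$. Then $u\in X([c',t])$ for all $c'\in(c,t)$. By \eqref{U2} and Lemma~\ref{Len}(b), $u(t)=v^c(t)$. We conclude that
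\[
 \|u(t)-f\|_3\le C\epsilon\qquad\text{for every }t\in[a,d].
\]

This permits the maximal regularity argument of \cite{M,LM}. The difference $w=u-v^a$ satisfies
\[
 w=B_a(w,u-f)+B_a(v^a-f,w)+B_a(w,f)+B_a(f,w).
\]
The map $F\mapsto\nabla\int_a^tS(t-s)\cp\div F\,ds$ is bounded on $L^{3/2}([a,d])$ with an absolute constant, and $\|w\|_3\le C\|\nabla w\|_{3/2}$ for average-free fields. We use these facts for the first two terms. For the last two, we use $\|S(t)\cp\div F\|_3\le Ct^{-1/2}\|F\|_3$. We obtain
\[
 \|w\|_{L^{3/2}(a,d;L^3)}\le C\bigl(\epsilon+h^{1/2}\|f\|_\infty\bigr)\|w\|_{L^{3/2}(a,d;L^3)} .
\]
As $\epsilon$ and then $h$ are small, $w=0$. Thus $u\in L^5([a,d])$.

If $a<t_0$ or $t_0=0$, this contradicts $t_0\in\Sigma$. Otherwise $a=t_0>0$, and $u$ is regular on $[\min J,t_0)$. Then \eqref{U1} and Proposition~\ref{Pbound}(a) give $u\in L^5(J)$, which is again a contradiction.
\end{proof}

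\section{Difference estimates and the proof of Theorem~\ref{T1}}\label{sec4}

Let $(u,\tau)$ be a solution of \eqref{SNSE}, and set $z=Z(\one_{[0,\tau)}\sigma(\cdot,u))$. Applying variation of constants to each Fourier coefficient in \eqref{weak}, and using Lemma~\ref{Llin}, we find that almost surely
\begin{equation}\label{path}
 z\in X([0,T])\quad\text{and}\quad u\text{ is a $z$-solution on }[0,T],\qquad\text{for all }T<\tau .
\end{equation}

\begin{Lemma}[The difference of two solutions]\label{Ldiff}
Let $(u,\kappa)$ and $(u',\kappa)$ be solutions, where $\kappa\le T$. Suppose that their paths extend to elements of $X([0,\kappa])$ and that $\|u(t)\|_3,\|u'(t)\|_3\le R$ for $t<\kappa$. Set $\Lambda=\int_0^\kappa(\|u\|_5^5+\|u'\|_5^5)\,dt$. Then for $p\ge3$ and $m\ge0$,
\[
 \EE\bigl[\|u-u'\|_{X([0,\kappa])}^p\one_{\{\Lambda\le m\}}\bigm|\cf_0\bigr]\le Ce^{Cm}\|u_0-u_0'\|_3^p,\qquad C=C(p,K_R,T).
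\]
\end{Lemma}

\begin{proof}
It suffices to work on $\{\kappa>0\}\in\cf_0$. Let $\rho_0=0$ and
\[
 \rho_{k+1}=\kappa\wedge(\rho_k+h)\wedge\inf\Bigl\{t\in[\rho_k,\kappa]:\int_{\rho_k}^t(\|u\|_5^5+\|u'\|_5^5)\,ds\ge\epsilon^5\Bigr\}.
\]
Put $d_k=\EE[\|u-u'\|^p_{X([\rho_k,\rho_{k+1}])}\mid\cf_0]^{1/p}\le2R+2\epsilon$ and $d_{-1}=\|u_0-u_0'\|_3$. Lemma~\ref{Llin} and \eqref{Lip} give
\[
 d_k\le C_pd_{k-1}+C_p(\epsilon+K_Rh^{1/2})d_k .
\]
We fix $\epsilon$ and $h$ so small that $d_k\le2C_pd_{k-1}$. On $\{\Lambda\le m\}$, we have $\rho_k=\kappa$ for $k\ge1+T/h+m/\epsilon^5$. Summing over the smaller indices proves the lemma.
\end{proof}

Consequently, two solutions with the same datum, whose paths lie in $X$ on compact subintervals, agree as long as both exist. To see this, stop them at the minimum $\kappa_n$ of their lifetimes, of $n$, and of the first time when the sum of their $X([0,t])$ norms reaches $n$. By Lemma~\ref{Llin}, they extend continuously to $t=\kappa_n$. Now apply Lemma~\ref{Ldiff}, and let $m\to\infty$ and $n\to\infty$.

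\begin{proof}[Proof of Theorem~\ref{T1}]
\emph{Existence.} Assume first that $\sigma$ is bounded and globally Lipschitz, with constant $K$. Let $\rho$ be a bounded stopping time, and let $f\in\Ld$ be $\cf_\rho$-measurable. With $\theta(r)=\min\{1,(2-r)_+\}$, define
\[
 \Theta(u)(t)=\theta\bigl(\epsilon^{-1}\|u\|_{L^5([\rho,t])}\bigr)u(t).
\]
Then $\|\Theta(u)\|_{L^5}\le2\epsilon$ and $\|\Theta(u)-\Theta(v)\|_{L^5}\le3\|u-v\|_{L^5}$. For the second bound, denote the cutoffs by $\theta_u,\theta_v$, and suppose that $\theta_u$ vanishes no later than $\theta_v$. The difference equals $\theta_u(u-v)+(\theta_u-\theta_v)v$. Here $|\theta_u-\theta_v|\le\epsilon^{-1}\|u-v\|_{L^5}$, and the second term vanishes once $\|v\|_{L^5([\rho,t])}\ge2\epsilon$.

By Lemma~\ref{Llin}, the map
\[
 u\mapsto S(\cdot-\rho)f+B_\rho(\Theta(u),\Theta(u))+Z(\one_{(\rho,\rho+h]}\sigma(\cdot,u))
\]
acts on the adapted processes with $u-S(\cdot-\rho)f\in L^3(\Omega;X([\rho,\rho+h]))$. Its Lipschitz constant is at most $C(\epsilon+Kh^{1/2})$, so it is a contraction for some $\epsilon,h$ independent of $\rho$ and $f$. The fixed point solves \eqref{SNSE} until time $\rho+h$ or until its $L^5$ norm reaches $\epsilon$, whichever comes first. Iterating from $\rho=0$, we obtain a solution $(u,\tau)$ that lies in $X$ on compact subintervals and has $\|u\|_{L^5([0,\tau])}=\infty$ on $\{\tau<\infty\}$. Since $\sigma$ is bounded, the process $z$ in \eqref{path} belongs to $X([0,T])$ for every finite $T$. Proposition~\ref{Pbound}(a) shows that $\|u(t)\|_3\to\infty$ as $t\uparrow\tau$ on $\{\tau<\infty\}$.

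For general $\sigma$, apply this to $\sigma(t,\pi_nu)$, where $\pi_n$ is the radial retraction onto the ball of radius $n$ in $\Ld$. The resulting solution exists up to the first time $\tau_n\in[0,\infty]$ when its $L^3$ norm is at least $n$, and it solves \eqref{SNSE} until then. By the uniqueness just proved, these solutions are consistent. They define $u$ on $[0,\tau^*)$, where $\tau^*=\lim_n\tau_n$. By continuity, $\tau^*>0$, and $\tau_n<\tau^*$ whenever $\tau_n<\infty$. In particular,
\begin{equation}\label{limsup}
 \limsup_{t\uparrow\tau^*}\|u(t)\|_3=\infty\qquad\text{on }\{\tau^*<\infty\}.
\end{equation}

\emph{Proof of} (i). By \eqref{path} and Proposition~\ref{Preg}, almost surely $\tilde u\in X([0,T])$ for all $T<\tilde\tau$. Hence $\tilde u=u$ on $[0,\tilde\tau\wedge\tau^*)$, and \eqref{limsup} forces $\tilde\tau\le\tau^*$. The last assertion in (i) is also part of Proposition~\ref{Preg}.

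\emph{Proof of} (ii). Take $\eta$ and $A$ from Proposition~\ref{Pbound}(b), and let $z=Z(\one_{[0,\tau_R)}\sigma(\cdot,u))$. Define $\beta_0=0$ and
\[
 \beta_{k+1}=(\beta_k+\eta)\wedge\inf\{t\ge\beta_k:\|z_{\beta_k}\|_{X([\beta_k,t])}\ge\eta\}.
\]
For $s<\eta$, Lemma~\ref{Llin} gives $\PP(\beta_{k+1}-\beta_k\le s\mid\cf_{\beta_k})\le C\eta^{-3}K_R^3s^{3/2}$. Taking $s=\mu^{-1/2}$ with $\mu$ large, we get
\[
 \EE\bigl[e^{-\mu(\beta_{k+1}-\beta_k)}\bigm|\cf_{\beta_k}\bigr]\le\gamma(\mu):=C\eta^{-3}K_R^3\mu^{-3/4}+e^{-\sqrt\mu}.
\]
By Proposition~\ref{Pbound}(b), each interval $[\beta_k,\beta_{k+1}]$ contributes at most $A^5$ to $\int_0^{\tau_R\wedge T}\|u\|_5^5\,dt$. Therefore
\[
 \PP\Bigl(\int_0^{\tau_R\wedge T}\|u\|_5^5\,dt>kA^5\Bigm|\cf_0\Bigr)\le\PP(\beta_k\le T\mid\cf_0)\le e^{\mu T}\gamma(\mu)^k .
\]
Since $\gamma(\mu)\to0$ as $\mu\to\infty$, this proves \eqref{expm} for every $\lambda$.

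Next, use Lemma~\ref{Ldiff} with $\kappa=\tau_R\wedge\tau_R'\wedge T$ and the exponent $2p$. By the Cauchy-Schwarz inequality, the left side of \eqref{stab} is at most
\[
 \|u_0-u_0'\|_3^p\sum_{m\ge1}Ce^{Cm}\,\PP(\Lambda\ge m-1\mid\cf_0)^{1/2}.
\]
The series is bounded, by \eqref{expm} for $u$ and $u'$ with a large $\lambda$. This proves \eqref{stab}.

If $\sigma(t,0)=0$, we may take $u'=0$. Lemma~\ref{Llin} with $F=-u\otimes u$, together with \eqref{stab} for $p=3$ and $p=6$, bounds the left side of \eqref{energy} by $C(\|u_0\|_3^3+\|u_0\|_3^6)$. This proves \eqref{energy} on $\{\|u_0\|_3<R\}$. On the complement, $\tau_R=0$ and there is nothing to prove.

\emph{Proof of} (iii). It suffices to show that, for all $R$ and $T$, the event
\begin{equation}\label{event}
 E=\bigl\{\tau^*\le T,\ \liminf\nolimits_{t\uparrow\tau^*}\|u(t)\|_3<R\bigr\}
\end{equation}
is null. Let $g=\one_{[0,\tau^*)}\sigma(\cdot,u)$. On the part of $E$ where $g\in L^2(0,T;\LL^3)$, we have $Z(g)\in X([0,T])$ almost surely, and Proposition~\ref{Pbound}(a) contradicts \eqref{limsup}. Thus $\int_0^{\tau^*}\|g\|_{\LL^3}^2\,dt=\infty$ almost surely on $E$.

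For $\eta>0$, define the stopping times
\begin{equation}\label{an}
 a_n=\inf\{t\in[\tau_n,\tau^*):\|u(t)\|_3\le R\}
\end{equation}
and $b_n=\inf\{t\ge a_n:\int_{a_n}^t\|g\|_{\LL^3}^2\,ds\ge\eta\}$. Almost surely on $E$, we have $a_n<b_n<\tau^*$, $\|u(a_n)\|_3\le R$, and $a_n\to\tau^*$. By Lemma~\ref{Llin},
\[
 \PP\bigl(\|Z(\one_{(a_n,b_n]}g)\|_{X([0,T])}>1\bigr)\le C\eta^{3/2}.
\]
On the part of $E$ where this norm is at most $1$, we apply \eqref{L2} on $[a_n,b_n]$ with $M=CR+1$. Together with \eqref{growth}, it gives
\[
 \eta\le2K^2\int_{a_n}^{b_n}(1+\|u\|_3^4)\,dt\le C_{R,K}(\tau^*-a_n).
\]
Hence $\PP(E)\le C\eta^{3/2}+\PP(E\cap\{\tau^*-a_n\ge\eta/C_{R,K}\})$. Let $n\to\infty$ and then $\eta\to0$.
\end{proof}

\section{General growth of the noise}\label{sec5}

Parts (i) and (ii) of Theorem~\ref{T1}, as well as \eqref{limsup}, need no growth condition. We now identify what is required to remove it from (iii).

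\begin{Theorem}[The limit without a growth condition]\label{T2}
The following statements are equivalent.

{\rm(a)} The limit \eqref{limit} holds for every $\sigma$ satisfying \eqref{Lip} and every initial datum.

{\rm(b)} For every divergence-free $f\in L^3(\RR^3)$, the Kato solution of the unforced NSE is global.

{\rm(c)} For every $R>0$ there are $h>0$ and $M\geq R$ such that each $0$-solution $v\in X([0,t])$ with $t\le h$ and $\|v(0)\|_3\le R$ satisfies $\|v(t)\|_3\le M$.
\end{Theorem}

We do not decide whether these statements are true. The recent blow-up constructions (see \cite{LR}) use an external force and do not settle (b). The principle that global regularity implies uniform bounds, which underlies the equivalence of (b) and (c), is known; see \cite{Ga,RS}.

\begin{proof}
We use the classical fact that $0$-solutions in $X$ are smooth at positive times, with bounds depending only on the time and the $X$ norm. Note also that (c), Lemma~\ref{Lpert}, and Proposition~\ref{Pbound} imply, after decreasing $h$, that
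\begin{equation}\label{unif}
 \text{the $0$-solutions with $\|v(0)\|_3\le R$ exist on $[0,h]$ and are uniformly bounded in $X([0,h])$.}
\end{equation}

\emph{Proof that {\rm(b)} implies {\rm(c)}.} We claim that $t^{1/2}\|v(t)\|_\infty\le C_R$ for all $v$ as in (c), provided $h$ is small. If not, there are $0$-solutions satisfying \eqref{seq} whose rescalings obey $|v_n(1,0)|\to\infty$. By (b) and Lemma~\ref{Llim}, their limit is bounded on $Q_{1/2}(1,0)$. We argue as in \cite{RS}. Set
\[
 Y_n(r)=r^{-2}\int_{Q_r(1,0)}|v_n|^3,\qquad P_n(r)=r^{-2}\int_{Q_r(1,0)}|q_n|^{3/2}.
\]
For $r\le1/2$, we have $\lim_nY_n(r)\le Cr^3$ and $\sup_nP_n(r)<\infty$. Splitting $q_n$ into a Calder\'on-Zygmund part and a harmonic part gives the standard inequality
\[
 P_n(\theta r)\le C\theta P_n(r)+C\theta^{-2}Y_n(r),\qquad0<\theta\le1/2.
\]
Iterating it with a fixed small $\theta$, we find $r$ with $\limsup_n(Y_n(r)+P_n(r))<\epsilon_*$. Lemma~\ref{LESS}(a) then bounds $|v_n(1,0)|$, and this contradiction proves the claim. By the claim and \eqref{L2},
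\[
 \alpha_j^5\le\sup_{I_j}\|v\|_\infty^2\int_{I_j}\|v\|_3^3\,dt\le C_R .
\]
Now \eqref{dyadic} and \eqref{bil} give (c).

\emph{Proof that {\rm(c)} implies {\rm(b)}.} Suppose that $T_f<\infty$. By scaling, we may assume that $T_f<1$. Approximate $f$ in $L^3$ by divergence-free fields $f_n\in C_c^\infty$. Choose $\lambda_n\to0$ so that $\lambda_n^{-1}f_n(\cdot/\lambda_n)$ is supported in $(-\pi,\pi)^3$, and use these fields as data on $\TT^3$. By \eqref{unif}, the solutions are bounded in $X([0,\lambda_n^2])$. The limit in Lemma~\ref{Llim}, with $x_n=0$, therefore has datum $f$ and lies in $L^5((0,1)\times\RR^3)$. So the Kato solution belongs to $L^5((0,T_f)\times\RR^3)$, which is impossible.

\emph{Proof that {\rm(c)} implies {\rm(a)}.} By \eqref{unif} and Lemma~\ref{Lpert}, there is $\eta>0$ such that every $z$-solution $u\in X([a,b])$ with $\|u(a)\|_3\le R$, $b-a\le\eta$, and $\|z_a\|_{X([a,b])}\le\eta$ satisfies $\|u(b)\|_3\le M+1$. Take $E$ and $a_n$ from \eqref{event} and \eqref{an}, and let $g=\one_{[0,\tau^*)}\sigma(\cdot,u)$. Let $b_n$ be the first time after $a_n$ when $\|u\|_3=M+2$. By \eqref{limsup}, $b_n<\tau^*$ on $E$. For $s\le\eta$, the $X([0,T])$ norm of $Z(\one_{(a_n,b_n\wedge(a_n+s)]}g)$ must then exceed $\eta$ on $E\cap\{\tau^*-a_n\le s\}$. Lemma~\ref{Llin} gives
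\[
 \PP(E)\le C\eta^{-3}K_{M+2}^3s^{3/2}+\PP(E\cap\{\tau^*-a_n>s\}).
\]
Let $n\to\infty$ and then $s\to0$.

\emph{Proof that {\rm(a)} implies {\rm(c)}.} Suppose that (c) fails for some $R$. We construct a noise that acts only when the norm is large and leads the solution to states from which it returns to a fixed ball. Let $\Phi_t$ denote the flow of $0$-solutions. By Lemma~\ref{Lpert} and density, there are smooth fields $f_n$ and times $0<t_n\le2^{-n}$, $n\ge1$, such that
\[
 \|f_n\|_3\le R,\qquad\psi_n:=\Phi_{t_n}f_n\quad\text{satisfies}\quad\|\psi_n\|_3>2n+R+5 .
\]
Choose also $t_n'\in(0,t_n)$ with $\|\Phi_{t_n'}f_n\|_3<R+1$.

\emph{Step 1: The targets.} Let $\zeta_n=f_{n+1}+(0,A\sin Nx_1,0)$. If $A$ and then the integer $N$ are large, depending on $n$, then
\begin{equation}\label{ray}
 \|(1-m)\zeta_n+m\psi\|_3\ge n+1\qquad\text{whenever }m\ge0\text{ and }\|\psi-\psi_n\|_3\le2 .
\end{equation}
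For $m\le1/2$, the left side is at least $\frac12(\|\zeta_n\|_3-\|\psi_n\|_3-2)$, which is large with $A$, uniformly in $N$. For $m\ge1/2$, take a functional $\ell$ of norm one with $\ell(\psi_n)=\|\psi_n\|_3$. For large $N$ we have $|\ell(\zeta_n)|\le R+1$. Since $|1-m|\le m$, the left side of \eqref{ray} is at least $m(\|\psi_n\|_3-R-3)\ge n+1$.

As $N\to\infty$, the heat flow of $\zeta_n-f_{n+1}$ tends to zero in $L^5_{t,x}$, and in $L^3$ at each positive time. By Lemma~\ref{Lpert}, $\Phi_t\zeta_n\to\Phi_tf_{n+1}$ in $L^3$ for $0<t\le t_{n+1}$. We may therefore fix $N$, and then $r_n>0$, so that the solutions with data $\|f-\zeta_n\|_3<r_n$ form a bounded set in $X([0,t_{n+1}])$ and satisfy
\begin{equation}\label{return}
 \|\Phi_{t_{n+1}'}f\|_3<R+1,\qquad\|\Phi_{t_{n+1}}f-\psi_{n+1}\|_3<1 .
\end{equation}
The set $D_{n+1}$ of their values at time $t_{n+1}$ is bounded in $H^3$. Put $D_1=\{\psi_1\}$.

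\emph{Step 2: Steering from $D_n$ toward $\zeta_n$.} Consider \eqref{SNSE} on $[0,s]$ with a datum in $D_n$ and the noise $\mu(u-\zeta_n)\dot W_1$. Let $m(t)=\exp(\mu W_1(t)-\mu^2t/2)$. By It\^o's formula, $u=(1-m)\zeta_n+mv$ is a solution provided that
\begin{equation}\label{rpde}
 \partial_tv-\Delta v=m^{-1}\bigl((1-m)\Delta\zeta_n-\cp\div(u\otimes u)\bigr),\qquad v(0)=u(0).
\end{equation}
By Brownian scaling, the probability of the event
\begin{equation}\label{good}
 L^{-1}<m<L\ \text{ on }[0,s],\qquad m(s)\bigl(\|\psi_n-\zeta_n\|_3+2\bigr)<r_n
\end{equation}
depends on $\mu$ and $s$ only through $\mu^2s$. Since $m(t)\to0$ as $t\to\infty$, we can fix $\mu^2s$, and then $L$, so that this probability is at least $1-2^{-n-1}$.

While $L^{-1}\le m\le L$, Picard iteration solves \eqref{rpde} in $C_tH^3_x$, with an existence time and a bound that depend only on $L$, $\zeta_n$, and $D_n$. The solution is adapted, and $\partial_tv$ is bounded in $H^1$. Hence we may take $s=s_n\le2^{-n}$ so small that, on the event \eqref{good}, $v$ exists on $[0,s_n]$ and $\|v-\psi_n\|_3\le2$. This also fixes $\mu=\mu_n$. On this event, $\|u\|_3\ge n+1$ throughout by \eqref{ray}, and $\|u(s_n)-\zeta_n\|_3<r_n$.

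\emph{Step 3: The noise.} Starting from $t=0$, lay out consecutive half-open intervals of lengths $t_1,s_1,t_2,s_2,\dots$, with total length $T_\infty\le2$. Let $J_n$ be the interval corresponding to $s_n$. Define
\[
 \sigma(t,u)\mathbf e_1=\sum_{n\ge1}\one_{J_n}(t)\,\mu_n\min\{1,(\|u\|_3-n)_+\}\,(u-\zeta_n),
\]
and $\sigma(t,u)\mathbf e_k=0$ for $k\ge2$. On each ball of $\Ld$ only finitely many terms are nonzero, so \eqref{Lip} holds.

Take $u_0=f_1$, and alternate the deterministic flow with the process of Step~2. Stop at $T_\infty$, or at the first time a condition in \eqref{good} fails on some $J_n$. By \eqref{ray}, the cutoff equals one on each $J_n$ until then. We thus obtain a solution of \eqref{SNSE}, which by Theorem~\ref{T1}(i) is a restriction of the maximal solution. With probability at least $1/2$, no condition ever fails. On this event $\|u\|_3\geq n+1$ on $J_n$ for all $n$, so $\tau^*=T_\infty$. However, \eqref{return} gives $\liminf_{t\uparrow\tau^*}\|u(t)\|_3\le R+1$. Thus (a) fails.
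\end{proof}

\begin{thebibliography}{AKX}
\small
\bibitem[A]{A} A.~Agresti, \emph{Fractal dimension of singular times for SPDEs: Energy bounds, criticality, and weak-strong uniqueness}, arXiv:2602.21981.
\bibitem[AV]{AV} A.~Agresti and M.~Veraar, \emph{Stochastic Navier-Stokes equations for turbulent flows in critical spaces}, Comm. Math. Phys. 405 (2024), Paper No.~43.
\bibitem[AB]{AB} D.~Albritton and T.~Barker, \emph{Global weak Besov solutions of the Navier-Stokes equations and applications}, Arch. Ration. Mech. Anal. 232 (2019), 197--263.
\bibitem[AKX]{AKX} M.S.~Ayd\i n, I.~Kukavica, and F.~Xu, \emph{The stochastic Navier-Stokes equations with general $L^3$ data}, arXiv:2504.05648.
\bibitem[BCV]{BCV} T.~Buckmaster, M.~Colombo, and V.~Vicol, \emph{Wild solutions of the Navier-Stokes equations whose singular sets in time have Hausdorff dimension strictly less than 1}, J. Eur. Math. Soc. 24 (2022), 3333--3378.
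\bibitem[CKN]{CKN} L.~Caffarelli, R.~Kohn, and L.~Nirenberg, \emph{Partial regularity of suitable weak solutions of the Navier-Stokes equations}, Comm. Pure Appl. Math. 35 (1982), 771--831.
\bibitem[CDP]{CDP} A.~Cheskidov, M.~Dai, and S.~Palasek, \emph{Instantaneous Type I blow-up and non-uniqueness of smooth solutions of the Navier-Stokes equations}, arXiv:2511.09556.
\bibitem[CG]{CG} R.~Cotter and I.~Gy\"ongy, \emph{On uniqueness of solutions to stochastic Navier-Stokes equations}, arXiv:2606.29512.
\bibitem[ESS]{ESS} L.~Escauriaza, G.~Seregin, and V.~\v Sver\'ak, \emph{$L_{3,\infty}$-solutions of Navier-Stokes equations and backward uniqueness}, Russian Math. Surveys 58 (2003), 211--250.
\bibitem[FLT]{FLT} G.~Furioli, P.G.~Lemari\'e-Rieusset, and E.~Terraneo, \emph{Unicit\'e dans $L^3(\RR^3)$ et d'autres espaces fonctionnels limites pour Navier-Stokes}, Rev. Mat. Iberoamericana 16 (2000), 605--667.
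\bibitem[Ga]{Ga} I.~Gallagher, \emph{Profile decomposition for solutions of the Navier-Stokes equations}, Bull. Soc. Math. France 129 (2001), 285--316.
\bibitem[GKP]{GKP} I.~Gallagher, G.S.~Koch, and F.~Planchon, \emph{A profile decomposition approach to the $L^\infty_t(L^3_x)$ Navier-Stokes regularity criterion}, Math. Ann. 355 (2013), 1527--1559.
\bibitem[Gi]{Gi} Y.~Giga, \emph{Solutions for semilinear parabolic equations in $L^p$ and regularity of weak solutions of the Navier-Stokes system}, J. Differential Equations 62 (1986), 186--212.
\bibitem[GZ]{GZ} N.~Glatt-Holtz and M.~Ziane, \emph{Strong pathwise solutions of the stochastic Navier-Stokes system}, Adv. Differential Equations 14 (2009), 567--600.
\bibitem[K]{K} T.~Kato, \emph{Strong $L^p$-solutions of the Navier-Stokes equation in $\RR^m$, with applications to weak solutions}, Math. Z. 187 (1984), 471--480.
\bibitem[KX1]{KX1} I.~Kukavica and F.~Xu, \emph{Local existence of strong solutions to the stochastic Navier-Stokes equations with $L^p$ data}, arXiv:2110.07091.
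\bibitem[KX2]{KX2} I.~Kukavica and F.~Xu, \emph{Global existence of the stochastic Navier-Stokes equations in $L^3$ with small data}, arXiv:2410.02919.
\bibitem[LR]{LR} Z.~Lei and X.~Ren, \emph{A simplified proof of finite-time blowup of Navier-Stokes with smooth forcing}, arXiv:2611.41379.
\bibitem[LM]{LM} P.-L.~Lions and N.~Masmoudi, \emph{Uniqueness of mild solutions of the Navier-Stokes system in $L^N$}, Comm. Partial Differential Equations 26 (2001), 2211--2226.
\bibitem[M]{M} S.~Monniaux, \emph{Uniqueness of mild solutions of the Navier-Stokes equation and maximal $L^p$-regularity}, C. R. Acad. Sci. Paris S\'er. I Math. 328 (1999), 663--668.
\bibitem[PK]{PK} B.~Podder and S.~Kumar, \emph{Global critical $L^3$ well-posedness for the stochastic tamed Navier-Stokes equations on $\RR^3$ with Wiener and jump noise}, arXiv:2611.27493.
\bibitem[RS]{RS} W.~Rusin and V.~\v Sver\'ak, \emph{Minimal initial data for potential Navier-Stokes singularities}, J. Funct. Anal. 260 (2011), 879--891.
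\bibitem[S]{S} G.~Seregin, \emph{A certain necessary condition of potential blow up for Navier-Stokes equations}, Comm. Math. Phys. 312 (2012), 833--845.
\bibitem[SS]{SS} G.~Seregin and V.~\v Sver\'ak, \emph{On global weak solutions to the Cauchy problem for the Navier-Stokes equations with large $L_3$-initial data}, Nonlinear Anal. 154 (2017), 269--296.
\bibitem[T]{T} T.~Tao, \emph{Quantitative bounds for critically bounded solutions to the Navier-Stokes equations}, arXiv:1908.04958.
\end{thebibliography}

\end{document}
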